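\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CP{{\mathbb{CP}}}
\def\PP{{\mathbb P}}
\def\xt{{\widetilde x}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Almost complex circle actions with large first Chern class]
{Almost complex circle actions with minimal Betti numbers and large first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 classification. 57S15, 57S25, 32Q60, 57R20, 58J20}

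\begin{abstract}
Let the circle act nontrivially on a connected closed almost complex manifold $M$ of dimension $2n$ whose rational cohomology ring is generated by an integral class $x$ of degree $2$. When the fixed points are isolated and $c_1(M)=(n+1)x$, Hattori proved that the weights and the Chern classes are those of a linear action on $\CP^n$. We remove the assumption on the fixed point set. We also show, for an arbitrary fixed point set, that $c_1(M)=nx$ forces the cohomology ring modulo torsion, the total Chern class and the fixed point data to be those of an odd dimensional quadric. As a consequence, Petrie's conjecture on Pontryagin classes implies its almost complex counterpart on Chern classes.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected closed almost complex manifold $M$ of dimension $2n>0$ and a class $x\in H^2(M;\Z)$ whose $n$-th power is nonzero. The Betti numbers of $M$ add up to at least $n+1$. When they add up to exactly $n+1$, that is, when
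$$H^*(M;\Q)=\Q[x]/x^{n+1},$$
we call $(M,x)$ a {\bf rational projective space}. The basic examples are $\CP^n$, where $c_1=(n+1)x$, and the quadric $Q_n\subset\CP^{n+1}$ with $n$ odd, where $c_1=nx$. Among Fano manifolds, projective spaces and quadrics are characterized by these values of $c_1$, by the theorem of Kobayashi and Ochiai \cite{KO}. We prove an analogue in which integrability and positivity are replaced by a circle action.

All actions are smooth and preserve the almost complex structure, and all characteristic classes are taken in rational cohomology. Over a component $F$ of the fixed point set, the tangent bundle $T$ of $M$ splits into subbundles $T_w$, $w\in\Z$, where the circle acts on $T_w$ with {\it weight} $w$. In particular $T_0=TF$. The {\bf fixed point data} consist of the following, for each $F$: the ring $H^*(F;\Q)$ with its orientation, the class $x|_F$, and the rank and total Chern class of every $T_w$.

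We prove two theorems. Neither makes an assumption on the fixed point set.

\begin{theorem}\label{thmP}
Let the circle act nontrivially on a rational projective space $(M,x)$ of dimension $2n$. Assume $c_1(M)=kx$ for an integer $k\geq n+1$. Then $k=n+1$, and the following hold.
\begin{enumerate}
\item $x^n[M]=1$, and the ring $H^*(M;\Z)/\mathrm{torsion}$ is isomorphic to $H^*(\CP^n;\Z)$.
\item $c(M)=(1+x)^{n+1}$.
\item The fixed point data are those of a linear circle action on $\CP^n$ (Example~\ref{exP}).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmQ}
Let the circle act nontrivially on a rational projective space $(M,x)$ of dimension $2n$. Assume $c_1(M)=nx$. Then $n$ is odd, and the following hold.
\begin{enumerate}
\item $x^n[M]=2$, and the ring $H^*(M;\Z)/\mathrm{torsion}$ is isomorphic to $H^*(Q_n;\Z)$.
\item $c(M)=\frac{(1+x)^{n+2}}{1+2x}$.
\item The fixed point data are those of a linear circle action on $Q_n$ (Example~\ref{exQ}).
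\end{enumerate}
\end{theorem}

The action is needed: the smooth manifold $\CP^5$ has almost complex structures with $c_1=6x$ and infinitely many different total Chern classes, see \cite[Sec. 2.4]{LXX}. When $c_1=(n-1)x$ there is a further example, the Fano threefold $V_5$, see \cite{T}.

Petrie \cite{P} conjectured that a homotopy $\CP^n$ with a nontrivial smooth circle action has total Pontryagin class $(1+x^2)^{n+1}$. For an almost complex action and nonzero Todd genus, the corresponding statement is that the total Chern class is $(1+x)^{n+1}$. By Theorem~\ref{thmP}, the first statement implies the second.

\begin{corollary}\label{petrie}
Let the circle act nontrivially on a closed almost complex manifold $M$ with $H^*(M;\Z)=\Z[x]/x^{n+1}$, $\deg x=2$. Assume that $p(M)=(1+x^2)^{n+1}$ and that the Todd genus of $M$ is nonzero. Then, after possibly changing the sign of $x$, all the conclusions of Theorem~\ref{thmP} hold.
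\end{corollary}

The corollary applies to every invariant almost complex structure of nonzero Todd genus on $\CP^n$ itself, whether or not the action is linear. It also applies in each case where Petrie's conjecture is known, such as those of \cite{D, J, Y, M, DW}.

\medskip

In \cite{H1}, Hattori shows that the condition $c_1(M)=(n+1)x$ determines the Pontryagin classes of an almost complex cohomology projective space with a circle action. In \cite[Theorems 5.1 and 5.7]{H2}, he determines the weights and the Chern numbers when, in addition, the fixed points are isolated, and in \cite[Sec. 6]{H2} he studies $c_1(M)=nx$ for isolated fixed points. In \cite{H3}, he conjectures that the hypotheses of his characterization of $\CP^n$ can be weakened. P. Li \cite[Sec. 2.4]{PL} records these conjectures as widely open. Theorem~\ref{thmP} removes the hypothesis on the fixed point set completely. We do not remove the hypothesis on $c_1(M)$: Corollary~\ref{petrie} only reduces that problem to Petrie's conjecture. For Hamiltonian actions, related results are obtained in \cite{T} in dimension $6$, in \cite{LT} for two fixed components, and in \cite{L1, L3} for isolated fixed points.

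The first half of our proof follows Petrie and Hattori. The fixed point formula determines the bundles $T_w\oplus\overline{T}_{-w}$, but it does not say how they are divided between $T_w$ and $T_{-w}$. The new part is to recover this division. We measure the deviation from the linear model at a fixed component by a Laurent polynomial, show that each component without deviation contributes a factor to it, and compare degrees. We also use a technique which H. Li employs for isolated fixed points in \cite{L1, L2}: we reduce the weights modulo the largest one, and proceed from the extremal components inwards.

\medskip

Section~\ref{basic} contains the two examples and the facts we need on fixed point sets. In Section~\ref{indices}, we compute the indices of the powers of a line bundle and show that $k\leq n+1$. In Section~\ref{conj}, we compare $T$ with its linear model. In Section~\ref{induction}, we show that they agree at every fixed component. In Section~\ref{end}, we deduce the two theorems and the corollary.

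\section{examples and preliminary facts}\label{basic}

In this section, we describe the linear actions, fix notation and state the fixed point formula. We write $t$ for the standard representation of the circle.

\begin{example}\label{exP}
Let $r_a$, $a\in\Z$, be nonnegative integers with sum $n+1$, and let $V=\bigoplus_a r_at^{-a}$. The fixed components of $\CP^n=\PP(V)$ are projective spaces $F_a$ of complex dimension $r_a-1$, one for each $a$ with $r_a>0$. The hyperplane bundle $L$ has weight $a$ over $F_a$, and in equivariant $K$-theory
$$T\CP^n=\sum_b r_bLt^{-b}-1.$$
\end{example}

\begin{example}\label{exQ}
Assume moreover that $n$ is odd and that $r_a=r_{-a}$ for all $a$. Then $V\oplus 1$ carries an invariant nondegenerate quadratic form, which defines $Q_n\subset\PP(V\oplus1)$. For $a\neq0$, the component $F_a$ is as before. If $r_0>0$, there is one more component $F_0$, a quadric of odd complex dimension $r_0-1$. Here
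$$TQ_n=\sum_b r_bLt^{-b}+L-1-L^2.$$
With $x=c_1(L)$, the classes $x^i$ for $i<\frac n2$ and $\frac12x^i$ for $\frac n2<i\leq n$ form a basis of $H^*(Q_n;\Z)$.
\end{example}

The next lemma is standard, see \cite[Ch. VII]{B}. We denote by $u$ the generator of $H^2(BS^1;\Z)$ corresponding to $t$.

\begin{lemma}\label{fixed}
Let the circle act nontrivially on a rational projective space $(M,x)$ of dimension $2n$, with $c_1(M)=kx$, $k\in\Z$. Then there is an equivariant line bundle $L$ with $c_1(L)=x$, and for any such $L$ the following hold.
\begin{enumerate}
\item The ring $H^*_{S^1}(M;\Q)$ is generated by $u$ and $\xt=c_1^{S^1}(L)$, and it injects into $H^*_{S^1}(M^{S^1};\Q)$.
\item The weights of $L$ over distinct fixed components are distinct. Let $A$ be the set of these weights, and let $F_a$ be the component of weight $a$. Then $H^*(F_a;\Q)=\Q[x]/x^{r_a}$, where $\sum_a r_a=n+1$, and $A$ has at least two elements.
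\item There is $\gamma\in\Z$ such that the sum of the weights of $T$ at $F_a$ is $ka+\gamma$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(M;\Z)=0$, the class $x$ lifts to $H^2_{S^1}(M;\Z)$, so $L$ exists by \cite{HY}. By the Leray--Hirsch theorem, $1,\xt,\dots,\xt^n$ is a basis of $H^*_{S^1}(M;\Q)$ over $\Q[u]$. By the localization theorem, the restriction to $M^{S^1}$ is injective and becomes an isomorphism once $u$ is inverted. This proves (1).

Setting $u=1$, we see that the algebra $H^*(M^{S^1};\Q)$ has dimension $n+1$ and is generated by a single element, which restricts to $a+x$ on a component of weight $a$. Every component has a nonzero normal weight, so $r_a\leq n$. This proves (2). Finally, $c_1^{S^1}(M)-k\xt$ is a multiple of $u$, which gives (3).
\end{proof}

\begin{remark}\label{standing}
Until the end of Section~\ref{induction}, the circle acts nontrivially on a rational projective space $(M,x)$ of dimension $2n$, and $c_1(M)=kx$ for an integer $k\geq n$. We keep the notation of Lemma~\ref{fixed}, and put $r_a=0$ for $a\notin A$. For $a\in A$, we write
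$$R_a=H^*(F_a;\Q),\qquad d_a=x^{r_a-1}[F_a]\neq0,\qquad \eta_a=t^ae^x.$$
If $F_a$ is a point, then $d_a=1$. The Todd genus of $M$ is denoted by $\kappa$.
\end{remark}

Let $E$ be an equivariant virtual complex vector bundle on $M$. Write $E|_{F_a}=\sum_w t^wE_w$, where the circle acts trivially on $E_w$; the component $F_a$ will always be clear from the context. Let
$$\ch_a(E)=\sum_w t^w\ch(E_w)\in R_a[t^{\pm1}].$$
If $E$ is a vector bundle and $y_{w,j}$ are the Chern roots of $E_w$, let
$$\tau_a(E)=\Td(E_0)\prod_{w\neq0}\prod_j\frac1{1-t^{-w}e^{-y_{w,j}}}.$$
This is a unit of $R_a\otimes\Q(t)$, and we extend $\tau_a$ multiplicatively to virtual bundles.

\begin{theorem}\cite{AS}\label{lef}
For every equivariant virtual complex vector bundle $E$, the rational function
$$\ind(E)=\sum_{a\in A}\int_{F_a}\ch_a(E)\,\tau_a(T)$$
belongs to $\Z[t^{\pm1}]$. Its value at $t=1$ is $\int_M\ch(E)\Td(M)$.
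\end{theorem}

\section{on the powers of the line bundle --- the bound on the first Chern class}\label{indices}

In this section, we compute the generating function of the indices $\ind(L^j)$. The first lemma is Hattori's vanishing theorem \cite{H1}, which is proved by the method of Atiyah and Hirzebruch \cite{AH}.

\begin{lemma}\label{vanish}
We have $\ind(1)=\kappa$, $\ind(L^{-k})=(-1)^n\kappa t^{\gamma}$, and $\ind(L^{-j})=0$ for $0<j<k$.
\end{lemma}

\begin{proof}
Let $s^+$ and $-s^-$ be the sums of the positive and of the negative weights at $F_a$. Then $s^+-s^-=ka+\gamma$ and $s^++s^->0$. Let $0\leq j\leq k$ and $\theta=j/k$, and let $t$ be real and positive. The contribution of $F_a$ to $t^{-\theta\gamma}\ind(L^{-j})$ is
$$O\big(t^{-\theta s^+-(1-\theta)s^-}\big)\ \mbox{ as } t\to\infty,\qquad O\big(t^{(1-\theta)s^++\theta s^-}\big)\ \mbox{ as } t\to0.$$
If $0<j<k$, both limits are zero, so the Laurent polynomial $\ind(L^{-j})$ vanishes. If $j=0$ or $j=k$, the Laurent polynomial $t^{-\theta\gamma}\ind(L^{-j})$ is bounded, hence constant. We find the constant at $t=1$, using $\int_Me^{-c_1(M)}\Td(M)=(-1)^n\kappa$.
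\end{proof}

Let $f(z)=\prod_{a\in A}(1-t^az)^{r_a}$, and for a virtual bundle $E$ let
$$\Psi_E(z)=f(z)\sum_{j\geq0}\ind(E\otimes L^j)\,z^j.$$
For $E=1$ and isolated fixed points, this construction goes back to \cite{P, H2}.

\begin{lemma}\label{psi}
The series $\Psi_E$ is a polynomial in $z$ of degree at most $n$, with coefficients in $\Z[t^{\pm1}]$. For each $a\in A$,
\begin{equation}\label{local}
d_a\,\ch_a(E)\,\tau_a(T)=\Psi_E(\eta_a^{-1})\;\tau_a\Big(\sum_br_bLt^{-b}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{lef}, the coefficients of $\Psi_E$ lie in $\Z[t^{\pm1}]$, and
\begin{equation}\label{series}
\frac{\Psi_E(z)}{f(z)}=\sum_a\int_{F_a}\frac{\ch_a(E)\tau_a(T)}{1-z\eta_a}
=\sum_a\Res_{x=0}\frac{d_a\ch_a(E)\tau_a(T)\,dx}{x^{r_a}(1-z\eta_a)}.
\end{equation}
The coefficient of $x^i$ in $(1-z\eta_a)^{-1}$ is a rational function of $z$ which vanishes at infinity. Its only pole is $z=t^{-a}$, of order exactly $i+1$. This proves the first claim.

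Now apply the residue theorem to
$$\frac{\Psi_E(\eta^{-1})}{f(\eta^{-1})}\,\frac{d\eta}{\eta(1-z\eta)},$$
which is regular at $\eta=0$ and at $\eta=\infty$. We get
$$\frac{\Psi_E(z)}{f(z)}=\sum_a\Res_{x=0}\frac{\Psi_E(\eta_a^{-1})\,dx}{f(\eta_a^{-1})(1-z\eta_a)}.$$
Compare the principal parts at $z=t^{-a}$ of this expression and of (\ref{series}). By the statement on the orders of the poles,
$$d_a\ch_a(E)\tau_a(T)\equiv\Psi_E(\eta_a^{-1})\,\frac{x^{r_a}}{f(\eta_a^{-1})}\pmod{x^{r_a}}.$$
The last factor is $\tau_a\big(\sum_br_bLt^{-b}\big)$.
\end{proof}

\begin{proposition}\label{twocases}
We have $k\leq n+1$ and $\kappa\neq0$. If $k=n+1$, then $\Psi_1=\kappa$. If $k=n$, then $L$ can be chosen so that $\Psi_1=\kappa(1+z)$.
\end{proposition}

\begin{proof}
At $t=1$, $\ind(L^j)$ is a polynomial in $j$ with leading term $x^n[M]\,j^n/n!$. So $\Psi_1\neq0$. By (\ref{series}), the expansion of $\Psi_1/f$ at $z=\infty$ is $-\sum_{j\geq1}\ind(L^{-j})z^{-j}$. Lemma~\ref{vanish} now shows that $\Psi_1$ has degree at most $n+1-k$, so that $k\leq n+1$. It also shows that $\Psi_1(0)=\kappa$, and that the coefficient of $z^{n+1-k}$ is $\kappa t^m$, where $m=\gamma+\sum_aar_a$. Hence $\Psi_1=\kappa$ if $k=n+1$, and $\Psi_1=\kappa(1+t^mz)$ if $k=n$. In both cases $\kappa\neq0$. In the second case we replace $L$ by $Lt^{-m}$.
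\end{proof}

We keep this choice of $L$. Replacing the action by its inverse changes the signs of all the weights, including the elements of $A$, and preserves the formulas of Proposition~\ref{twocases}. We call this {\it reversing the action}.

\section{from the indices to the weight bundles up to conjugation}\label{conj}

In this section, we compare $T$ with the virtual bundle $T'$ suggested by Examples~\ref{exP} and \ref{exQ}. We define $T'$, and elements $\rho_a\in R_a[t^{\pm1}]$, by
$$\begin{array}{lll}
T'=\sum_br_bLt^{-b}-1, & \rho_a=1, & \mbox{if } k=n+1,\\[4pt]
T'=\sum_br_bLt^{-b}+L-1-L^2,\quad & \rho_a=1+\eta_a^{-1},\quad & \mbox{if } k=n.
\end{array}$$
Thus $\Psi_1(\eta_a^{-1})=\kappa\rho_a$. Let $\delta_a=2$ if $k=n$ and $a=0$, and let $\delta_a=1$ otherwise.

The virtual bundle
$$\xi=T-T'$$
has rank zero. We say that $a\in A$ is {\bf standard} if $\ch_a(\xi)=0$. At a given component $F_a$, we write
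$$m_w=\rk\xi_w,\qquad D_a(t)=\sum_wm_wt^w.$$
So $D_a$ is obtained from $\ch_a(\xi)$ by setting $x=0$. For $g\in R_a$, let $\overline g$ be the result of replacing $x$ by $-x$.

\begin{proposition}\label{real}
At every fixed component $F_a$, the following hold.
\begin{enumerate}
\item $\ch(\xi_{-w})=-\overline{\ch(\xi_w)}$ for all $w\neq0$. In particular $m_{-w}=-m_w$, and so $m_0=0$.
\item $\sum_{w>0}wm_w=0$.
\item $\kappa\delta_a=(-1)^{\epsilon}d_a$, where $\epsilon=\sum_{w>0}m_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\tau_a(L-L^2)=1+\eta_a^{-1}$ for $a\neq0$, and $\tau_0(L-L^2)=\frac12(1+\eta_0^{-1})$. So (\ref{local}) for $E=1$ reads $d_a\tau_a(T)=\kappa\delta_a\tau_a(T')$. That is, $\tau_a(\xi)$ is the nonzero constant $\kappa\delta_a/d_a$.

For $w>0$, let $\zeta_w=\xi_w+\overline{\xi}_{-w}$. The identity
$$\frac1{1-t^we^{-y}}=\frac{-t^{-w}e^y}{1-t^{-w}e^{y}}$$
gives
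$$\tau_a(\xi)=h\prod_{w>0}(-t^{-w})^{m_{-w}}\prod_{w>0}\tau_a(t^w\zeta_w),$$
where $h\in R_a$ has constant term $1$. The last product is a power series in $t^{-1}$ with constant term $1$. Comparing leading terms, we get
$$\sum_{w>0}wm_{-w}=0,\qquad h=1,\qquad \kappa\delta_a/d_a=\prod_{w>0}(-1)^{m_{-w}},$$
and then the last product is equal to $1$. If $w$ were the smallest positive integer with $\ch(\zeta_w)\neq0$, this product would begin with $1+\overline{\ch(\zeta_w)}\,t^{-w}$. So $\ch(\zeta_w)=0$ for all $w>0$. This is (1), and (2) and (3) follow.
\end{proof}

Let $\alpha=\min A$ and $\beta=\max A$.

\begin{lemma}\label{support}
If $k=n$, then $\alpha=-\beta$. In both cases, for $a\in A$ let $p=\beta-a$ and $q=a-\alpha$. Then at $F_a$ we have:
\begin{enumerate}
\item $T'_w=0$ unless $-p\leq w\leq q$;
\item $\ch(\xi_w)=0$ for $|w|>\max(p,q)$;
\item if $D_a=0$, then $\ch(\xi_w)=0$ for $|w|>\min(p,q)$.
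\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{real} (1),
\begin{equation}\label{ranks}
\rk T_w+\rk T_{-w}=\rk T'_w+\rk T'_{-w}.
\end{equation}
Let $k=n$. Reversing the action if necessary, assume $\beta\geq|\alpha|$, so that $\beta>0$. At $F_\beta$, the right side of (\ref{ranks}) for $w=2\beta$ is $r_{-\beta}-1$. Hence $-\beta\in A$, and $\alpha=-\beta$.

Now (1) is clear from the definition of $T'$, and (2) follows from (1) and (\ref{ranks}). Assume $D_a=0$ and $|w|>\min(p,q)$. One of $\pm w$, say $w$, lies outside $[-p,q]$. Then $T'_w=0$, and the vector bundle $T_w$ has rank zero. So $\xi_w=0$, and $\ch(\xi_{-w})=0$ by Proposition~\ref{real} (1).
\end{proof}

The following lemma relates different components to each other.

\begin{lemma}\label{divide}
Let $S\subset A$ be a set of standard elements, and let $a\in A\setminus S$. Then $\rho_a\ch_a(\xi)$ is divisible in $R_a[t^{\pm1}]$ by
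$$\Pi_{a,S}=\prod_{b\in S}(t^{a-b}e^x-1)^{r_b}.$$
\end{lemma}

\begin{proof}
Comparing (\ref{local}) for $E=\xi$ and for $E=1$, we obtain
$$\Psi_\xi(\eta_b^{-1})=\kappa\rho_b\ch_b(\xi)\quad\mbox{for all } b\in A.$$
For $b\in S$, this says that $\Psi_\xi(t^{-b}e^{-x})$ vanishes modulo $x^{r_b}$. So $t^{-b}$ is a root of $\Psi_\xi$ of multiplicity at least $r_b$. Hence $\prod_{b\in S}(1-t^bz)^{r_b}$ divides $\Psi_\xi$ over $\Q(t)$. Since its leading coefficient is a unit, it also divides $\Psi_\xi$ over $\Z[t^{\pm1}]$. Now substitute $z=\eta_a^{-1}$.
\end{proof}

The {\it width} of a nonzero element of $R_a[t^{\pm1}]$ is the difference between the largest and the smallest exponent of $t$ which occur in it. If the two extreme coefficients of one factor are units of $R_a$, then the largest exponents add in a product, and so do the smallest. This applies to $\rho_a$, and to $\Pi_{a,S}$, whose width is $\sum_{b\in S}r_b|a-b|$.

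\section{from the extremal components to all the components}\label{induction}

In this section, we show that every element of $A$ is standard. We start at the two ends.

\begin{lemma}\label{ends}
The elements $\alpha$ and $\beta$ are standard.
\end{lemma}

\begin{proof}
At $F_\beta$, we have $T'_{-w}=0$ for $w>0$, so $m_w=-\rk T_{-w}\leq0$. By Proposition~\ref{real} (2), $D_\beta=0$. By Lemma~\ref{support} (3), $\ch_\beta(\xi)=\sum_{i\geq1}g_ix^i$ with $g_i\in\Q$. In the same way, $\ch_\alpha(\xi)=\sum_{i\geq1}g'_ix^i$ with $g_i'\in\Q$.

Let $X=\xt-\beta u$ and $Y=\xt-\alpha u$, and let $1\leq i<r_\beta$. By Lemma~\ref{fixed} (1), the degree $2i$ part of the equivariant Chern character of $\xi$ is represented by a homogeneous polynomial $G(X,Y)$ of degree $i$. Restricting to $F_\beta$ and to $F_\alpha$ gives
$$G\equiv g_iX^i\pmod{X^{r_\beta}},\qquad G\equiv g'_iY^i\pmod{Y^{r_\alpha}}.$$
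The first congruence is an equality, since $i<r_\beta$. By the second, $Y$ divides $G$. So $g_i=0$, and $\beta$ is standard. The same argument applies to $\alpha$.
\end{proof}

One configuration needs a separate argument.

\begin{lemma}\label{three}
Assume $A=\{a-q,\,a,\,a+q\}$ and $r_{a-q}=r_{a+q}=1$, where $q>0$. Then $a$ is standard.
\end{lemma}

\begin{proof}
If $k=n$, then $a=0$ by Lemma~\ref{support}. So in both cases $\rho_a$ is a unit of $R_a$. By Lemmas~\ref{support}, \ref{divide} and \ref{ends},
$$\ch_a(\xi)=g\,(t^qe^x-1)(t^{-q}e^x-1)\quad\mbox{for some } g\in R_a.$$
Thus $\ch(\xi_{\pm q})=-ge^x$ and $\ch(\xi_0)=g(e^{2x}+1)$. By Proposition~\ref{real} (1), $ge^x$ is odd in $x$. In particular $D_a=0$, and we are done if $r_a=1$.

Let $r=r_a\geq2$. Proposition~\ref{real} (3) at the isolated point $F_\beta$ gives $\kappa=1$, and then at $F_a$ it gives $d_a=\delta_a$. The bundle $T_q$ has rank one, so
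$$e^x-ge^x=\ch(T_q)=e^{\lambda x}\quad\mbox{for some }\lambda\in\Q.$$
We have to show that $\lambda=1$. We use that the Euler characteristic of $F_a$ is $r$.

If $r=2$, then $c_1(T'_0)[F_a]=2=c_1(T_0)[F_a]$ for both values of $k$. So $0=c_1(\xi_0)=2(1-\lambda)x$, and $\lambda=1$.

If $r\geq3$, then $\lambda^2=1$, because $e^x-e^{\lambda x}$ is odd. Suppose $\lambda=-1$. Then $g=1-e^{-2x}$ and $\ch(\xi_0)=e^{2x}-e^{-2x}$. Hence
$$c(F_a)=(1+x)^r\,\frac{1+2x}{1-2x}\ \mbox{ if } k=n+1,\qquad c(F_a)=(1+x)^r\,\frac{1+x}{1-2x}\ \mbox{ if } k=n.$$
In both series the coefficient of $x^{r-1}$ is larger than $r$. Since $d_a\geq1$, the Euler characteristic of $F_a$ is larger than $r$, a contradiction.
\end{proof}

Next, we reduce $D_a$ modulo the largest weight of $T'$.

\begin{lemma}\label{reflect}
Let $a\in A$, and assume $0<p<q$, where $p=\beta-a$ and $q=a-\alpha$. If $D_a$ is nonzero and divisible by $t^q-1$, then
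$$\sum_{b>a}r_b(b-a)\geq q.$$
If equality holds, then $\sum_{b>a}r_b=2$, and $T_{-p}=0$ at $F_a$.
\end{lemma}

\begin{proof}
If $k=n$, then $a>0$, since $p<q$. So in both cases $\rk T'_{-w}=r_{a+w}$ for $w>0$, and
\begin{equation}\label{upper}
m_w=r_{a+w}-\rk T_{-w}\leq r_{a+w}\quad\mbox{for } w>0.
\end{equation}
The exponents of $D_a$ lie in $[-q,q]$. So the divisibility gives $m_w+m_{w-q}=0$ for $0<w<q$, that is,
\begin{equation}\label{sym}
m_w=m_{q-w}\quad\mbox{for } 0<w<q.
\end{equation}
Let $W^\pm=\{w>0\,|\,\pm m_w>0\}$ and $\mu=\sum_{w\in W^+}m_w$. By Proposition~\ref{real} (2), both sets are nonempty. By (\ref{upper}), $W^+\subset(0,p]$. Hence, by (\ref{sym}),
$$\sum_{w\in W^-}w|m_w|=\sum_{w\in W^+}wm_w=\frac{\mu q}2.$$
If $\mu=1$, then $W^+=\{\frac q2\}$, and every element of $W^-$ is smaller than $\frac q2$. This contradicts (\ref{sym}). So $\mu\geq2$, and by (\ref{upper}),
$$q\leq\sum_{w\in W^+}wm_w\leq\sum_{w>0}w\,r_{a+w}.$$
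If the two ends are equal, then $\mu=2$, and $m_w=r_{a+w}$ for all $w>0$ with $r_{a+w}>0$. This gives the last two claims.
\end{proof}

We can now treat the two values of $k$.

\begin{proposition}\label{allP}
If $k=n+1$, then every element of $A$ is standard.
\end{proposition}

\begin{proof}
Suppose not. Choose a nonstandard $a$ whose distance to $\{\alpha,\beta\}$ is as small as possible. Let $p=\beta-a$ and $q=a-\alpha$. By Lemma~\ref{ends}, and after reversing the action if necessary, $0<p\leq q$. All the elements of
$$S=\{b\in A\,|\,b>a\ \mbox{ or }\ b<\alpha+p\}$$
are standard. By Lemmas~\ref{divide} and \ref{support} (2),
\begin{equation}\label{widthP}
\sum_{b\in S}r_b|a-b|\leq\mbox{width of }\ch_a(\xi)\leq2q.
\end{equation}
The elements $\alpha$ and $\beta$ contribute $r_\alpha q+r_\beta p$ to this sum. So $r_\alpha=1$. An element of $A$ strictly between $\alpha$ and $\alpha+p$ would contribute more than $q-p$, so there is none. What remains of (\ref{widthP}) is
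\begin{equation}\label{rest}
\sum_{b>a}r_b(b-a)\leq q.
\end{equation}
If $p=q$, it follows that $A=\{\alpha,a,\beta\}$ and $r_\beta=1$, contrary to Lemma~\ref{three}. So $p<q$. The width of $\ch_a(\xi)$ is at least $p+q>2p$, so $D_a\neq0$ by Lemma~\ref{support} (3). By Lemma~\ref{divide}, $t^q-1$ divides $D_a$.

By Lemma~\ref{reflect}, equality holds in (\ref{rest}), the model $T'$ has exactly two negative weights $-p$ and $-p'$ at $F_a$, counted with multiplicity, and $T_{-p}=0$. Since $p+p'=q$,
\begin{align*}
\Pi_{a,S}&=(t^qe^x-1)(t^{-p}e^x-1)(t^{-p'}e^x-1)\\
&=t^qe^x-(t^p+t^{p'})e^{2x}+(e^{3x}-1)+(t^{-p}+t^{-p'})e^x-t^{-q}e^{2x}.
\end{align*}
The exponents of $\ch_a(\xi)$ lie in $[-q,q]$, so $\ch_a(\xi)=g\,\Pi_{a,S}$ with $g\in R_a$. The coefficient of $t^{-p}$ in $\Pi_{a,S}$ is $r_\beta e^x$, while $\ch(\xi_{-p})=-r_\beta e^x$ because $T_{-p}=0$. Hence $g=-1$, and
$$\ch(\xi_q)=-e^x,\qquad\ch(\xi_{-q})=e^{2x}.$$
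By Proposition~\ref{real} (1), $e^{2x}=e^{-x}$ in $R_a$. So $F_a$ is a point, and $d_a=1$. At $F_a$ we have $\sum_{w>0}m_w=1$, so Proposition~\ref{real} (3) gives $\kappa=-1$. But $F_\alpha$ is a point and $\alpha$ is standard, so the same formula at $F_\alpha$ gives $\kappa=1$, a contradiction.
\end{proof}

\begin{proposition}\label{allQ}
If $k=n$, then every element of $A$ is standard, and $r_b=r_{-b}$ for all $b$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{mult}
r_b\leq r_{-b}\quad\mbox{for every standard } b\neq0.
\end{equation}
Let $s=r_{-b}$. At $F_b$, the vector bundle $T_{2b}$ has Chern character $se^x-e^{2x}$. So it has rank $s-1$ and total Chern class $(1+x)^s/(1+2x)$. The coefficient of $x^s$ in this series is $(-1)^s$. Hence $x^s=0$ in $R_b$, which is (\ref{mult}). It remains to prove the first claim.

Suppose it fails, and choose a nonstandard $a$ with $|a|$ as large as possible. By Lemma~\ref{ends}, and after reversing the action if necessary, $0\leq a<\beta$. Let $p=\beta-a$ and $q=\beta+a$. All the elements of $S=\{b\in A\,|\,|b|>a\}$ are standard, and $r_b=r_{-b}$ for $b\in S$ by (\ref{mult}). The width of $\rho_a$ is $a$. So Lemmas~\ref{divide} and \ref{support} (2) give
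\begin{equation}\label{widthQ}
2\sum_{b>a}r_bb\leq a+\mbox{width of }\ch_a(\xi)\leq3a+2\beta.
\end{equation}
If $a=0$, then $A=\{-\beta,0,\beta\}$ and $r_{\pm\beta}=1$, contrary to Lemma~\ref{three}. So $a>0$. The width of $\ch_a(\xi)$ is at least $2\beta-a>2p$, so $D_a\neq0$ by Lemma~\ref{support} (3).

By Lemma~\ref{divide}, $(t^q-1)(t^p-1)$ divides $(1+t^{-a})D_a$. Let $\omega$ be a $q$-th root of unity. If $\omega^a\neq-1$, then $D_a(\omega)=0$. If $\omega^a=-1$, then $\omega^p=\omega^{q-2a}=1$. In this case $\omega$ is a double root of $(t^q-1)(t^p-1)$ and a simple root of $1+t^{-a}$, so again $D_a(\omega)=0$. Hence $t^q-1$ divides $D_a$, and Lemma~\ref{reflect} applies.

List the elements $b>a$ of $A$ with multiplicities $r_b$, and delete one copy of $\beta$. By (\ref{widthQ}), the remaining entries add up to at most $\frac{3a}2$. Each of them exceeds $a$, so there is at most one. Therefore
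$$\sum_{b>a}r_b(b-a)\leq(\beta-a)+\frac a2<q,$$
which contradicts Lemma~\ref{reflect}.
\end{proof}

\section{from the fixed point data to the cohomology ring and the total Chern class}\label{end}

In this section, we complete the proofs of the results stated in the Introduction.

\begin{proof}[Proof of Theorems~\ref{thmP} and \ref{thmQ}]
By Proposition~\ref{twocases}, $k=n+1$ or $k=n$. By Propositions~\ref{allP} and \ref{allQ}, $\ch(T_w)=\ch(T'_w)$ at every fixed component and for every $w$. Proposition~\ref{real} (3) then gives $d_a=\kappa\delta_a$. Since $c(F_\beta)=(1+x)^{r_\beta}$, the Euler characteristic $r_\beta$ of $F_\beta$ equals $r_\beta d_\beta$. So $\kappa=1$, and $d_a=\delta_a$ for all $a$.

At $t=1$, Proposition~\ref{twocases} now says that
$$\sum_{j\geq0}z^j\int_Me^{jx}\Td(M)$$
is $\frac1{(1-z)^{n+1}}$ if $k=n+1$, and is $\frac{1+z}{(1-z)^{n+1}}$ if $k=n$. Hence $x^n[M]$ is $1$ and $2$ respectively. Modulo torsion, write $x^i$ as $l_i$ times a generator of $H^{2i}(M;\Z)$, with $l_i>0$. Then $l_i$ divides $l_{i+1}$, and $l_il_{n-i}=x^n[M]$ by Poincar\'e duality. If $k=n+1$, all the $l_i$ are $1$. If $k=n$, then $n$ is odd because $2$ is not a square, and $l_i$ is $1$ for $i<\frac n2$ and $2$ for $i>\frac n2$. This proves (1) in both theorems.

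The integers $r_a$ satisfy the conditions of Example~\ref{exP} if $k=n+1$, and those of Example~\ref{exQ} if $k=n$. The tangent bundle of the example is given by the same formula as $T'$, and its component $F_a$ has degree $\delta_a$. This proves (3).

Finally, the equivariant Chern character of $T-T'$ vanishes on the fixed point set. By Lemma~\ref{fixed} (1), it vanishes on $M$. So $c(M)=c(T')$, which is (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{petrie}]
Choose the sign of $x$ so that $c_1(M)=kx$ with $k\geq0$. Since $Sq^2x^{n-1}=(n-1)x^n$, the Wu formula gives $k\equiv n+1\pmod2$. Write $k=n+1+2j$. The Todd class is the product of $e^{c_1/2}$ and the $\hat A$-class, so the assumption on $p(M)$ gives
$$\int_M\Td(M)=\int_Me^{jx}\Big(\frac x{1-e^{-x}}\Big)^{n+1}=\pm\frac{(j+1)\cdots(j+n)}{n!}.$$
If $k<n+1$, then $-n\leq j\leq-1$, and this number is zero. So $k\geq n+1$, and Theorem~\ref{thmP} applies.
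\end{proof}

\end{document}
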